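\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theoremIntro}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\cat}{\mathbin{{}^\frown}}
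\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\nx}{nx}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}

\title[Partial supercompactness and measurability in HOD]{Partial supercompactness when all regular cardinals are measurable in HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
From an extendible cardinal we construct a model of ZFC in which every uncountable regular cardinal is measurable in $\HOD$, and a proper class of cardinals $\alpha$ are $\alpha^{+n}$-supercompact for all $n<\omega$. This degree of supercompactness is optimal for models in which, as in ours, no successor of a singular cardinal is $\omega$-strongly measurable in $\HOD$.
\end{abstract}
\maketitle

\section{Introduction}
Gitik and Merimovich \cite{GM} used supercompact extender based forcing to obtain the following.
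\begin{theorem*}
Relative to large cardinals, it is consistent with ZFC that every uncountable regular cardinal is measurable in $\HOD$.
\end{theorem*}
Their model contains no inaccessible cardinal. They note that the construction can be adapted to keep measurable cardinals and slightly more, and they leave open whether supercompact cardinals can be kept. We show that a substantial amount of supercompactness can be kept.

\begin{theoremIntro}\label{main}
Assume $\kappa$ is extendible. Then some generic extension contains a transitive model $W$ of ZFC, of height $\kappa$, in which the following hold.
\begin{enumerate}
\item Every uncountable regular cardinal $\theta$ is measurable in $\HOD$. In fact, $\HOD$ satisfies that $\theta$ is $2^\theta$-supercompact.
\item There is a proper class of cardinals $\alpha$ such that for all $n<\omega$, $\alpha$ is $\alpha^{+n}$-supercompact and $2^{\alpha^{+n}}=\alpha^{+n+1}$. There is also a proper class of strong cardinals.
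\item No successor of an uncountable limit cardinal is $\omega$-strongly measurable in $\HOD$.
\end{enumerate}
\end{theoremIntro}
In particular, $W$ has proper classes of Woodin cardinals, of superstrong cardinals and, for each $n$, of $n$-extendible cardinals. Given clauses (1) and (3), the degree of supercompactness in clause (2) cannot be raised. This follows from a local form of an argument of Goldberg \cite{Gol}.

\begin{theoremIntro}\label{sharp}
Suppose $\alpha$ is $\alpha^{+\omega}$-strongly compact and $\alpha^{+\omega+1}$ is inaccessible in $\HOD$. Then $\alpha^{+\omega+1}$ is $\omega$-strongly measurable in $\HOD$.
\end{theoremIntro}

The reason to look for large cardinals in such a model is Woodin's $\HOD$ dichotomy \cite{Woo}, which we quote in the form due to Goldberg \cite{Gol}.
\begin{theorem*}
For a strongly compact cardinal $\delta$, precisely one of these alternatives holds.
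\begin{enumerate}
\item Each singular cardinal above $\delta$ is singular in $\HOD$ and has the same successor there.
\item All sufficiently large regular cardinals are measurable in $\HOD$.
\end{enumerate}
\end{theorem*}
So a version of Theorem~\ref{main} with a fully supercompact cardinal, and without clause (3), would refute the $\HOD$ conjecture. We do not obtain this. Nor do we know whether, without clause (3), an $\alpha^{+\omega}$-supercompact cardinal $\alpha$ can be had from the traditional large cardinal axioms.

Cummings, Friedman and Golshani \cite{CFG} first made $(\alpha^+)^{\HOD}<\alpha^+$ hold everywhere. Golshani \cite{Gsh} made all uncountable regular cardinals inaccessible in $\HOD$, and Ben-Neria and Unger \cite{BU} made each such $\theta$ be $\theta^+$-supercompact there. Ben-Neria and Hayut \cite{BH} obtained $\omega$-strong measurability at all successors of regular cardinals. Blue, Larson and Sargsyan \cite{BLS} obtained it at all uncountable regular cardinals, from an assumption much weaker than ours, in a model without Woodin cardinals.

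Stronger large cardinals have been combined with less global behavior of $\HOD$. Dobrinen and Friedman \cite{DF} have a superstrong cardinal together with $(\alpha^+)^{\HOD}<\alpha^+$ for all regular $\alpha$. In \cite{GOP} this inequality holds on a club below a supercompact cardinal, and in \cite{JKP} a $\HOD$-supercompact cardinal carries a club of $\HOD$-measurables.

Our proof starts with a variant of Merimovich's forcing \cite{Mer}. As in \cite{CFG,GM}, homogeneity confines $\HOD$ to an ordinary Radin extension. The Cohen parts of the conditions lie in the ground model, which obstructs the usual master conditions. We therefore discard them by passing to a symmetric submodel, and then force the axiom of choice back in the manner of Woodin \cite[Theorem 226]{Woo}. Embeddings were lifted to a symmetric Radin extension earlier by Hayut and Karagila \cite{HK}.

Section~\ref{sec:hod} collects facts about $\HOD$ and proves Theorem~\ref{sharp}. Section~\ref{sec:radin} develops the Radin forcing, and Section~\ref{sec:sym} the symmetric model. Theorem~\ref{main} is proved in Section~\ref{sec:global}.

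The reader should be familiar with large cardinals, Easton iterations and Prikry type forcing \cite{Git}. No result of \cite{GM} or \cite{Mer} is assumed.

\section{Facts about HOD}\label{sec:hod}
In a generic extension of $V$, \emph{definable from $z_1,\dots,z_k$} will always mean definable from these sets, parameters in $V$, and a predicate for $V$. The symbol $\HOD$ keeps its usual meaning. A forcing is $\rho$-closed if descending sequences of length less than $\rho$ have lower bounds.

\begin{definition}
Let $S$ be a set in a generic extension $V'$ of $V$. Then $\HOD_V(S)$ is the class of sets hereditarily definable in $V'$ from $S$ and finitely many members of $S$.
\end{definition}
This class is a transitive model of ZF containing $V$. The next claim is standard.

\begin{claim}\label{names}
Let $N=\HOD_V(S)$, and let $K$ be generic over $V'$ for a forcing in $N$. Suppose $y\subseteq N[K]$ is definable in $V'[K]$ from $K$, $S$, members of $S$ and a predicate for $V'$. Then $y\in N[K]$.
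\end{claim}
\begin{proof}
Choose $\eta$ so that each element of $y$ has a name in $V_\eta^N$. Consider the pairs $\seq{\tau,q}$ such that $\tau\in V^N_\eta$ is a name and $q$ forces over $V'$ that $\tau$ belongs to the set so defined. They form a subset of $N$ definable from the permitted parameters, hence a member of $N$. This is a name for $y$.
\end{proof}

\begin{fact}[ZF; see {\cite[Section 2]{GJ}}]\label{dcfact}
Assume $\DC_\gamma$. A forcing in which all descending sequences of length at most $\gamma$ have lower bounds preserves $\DC_\gamma$ and adds no $\gamma$-sequences of ground model sets.
\end{fact}

A regular cardinal $\lambda$ is \emph{$\omega$-strongly measurable in $\HOD$} if for some $\eta$ with $(2^\eta)^{\HOD}<\lambda$, $\HOD$ contains no partition of $S^\lambda_\omega=\{\beta<\lambda\mid\cf\beta=\omega\}$ into $\eta$ stationary sets.

\begin{fact}[Woodin; see {\cite[Section 2]{BH}}]\label{osm}
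If $\lambda$ is $\omega$-strongly measurable in $\HOD$, then the set of $\beta\in S^\lambda_\omega$ which are singular in $\HOD$ is nonstationary.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We follow \cite[Section 2]{Gol}. Put $\gamma=\alpha^{+\omega}$ and $\lambda=\gamma^+$. Then $(2^\gamma)^{\HOD}<\lambda$. So if the theorem fails, there is a partition $\vec S=\seq{S_\xi\mid\xi<\gamma}\in\HOD$ of $S^\lambda_\omega$ into stationary sets.

Let $j\colon V\to M$ be the ultrapower by a fine $\alpha$-complete ultrafilter on $P_\alpha(\gamma)$. Then $j''\gamma$ is covered by a set in $M$ of $M$-cardinality less than $j(\alpha)$. The same holds for $j''\lambda$, because $\lambda\le\gamma^\omega$ and $\alpha$ is inaccessible. Hence $\delta=\sup j''\lambda$ has cofinality less than $j(\alpha)$ in $M$. Let
\[
z=\{\xi<j(\gamma)\mid M\vDash j(\vec S)_\xi\cap\delta\text{ is stationary in }\delta\}.
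\]
Then $z\in\HOD^M$ and $|z|^M<j(\alpha)$. The preimage of a club in $\delta$ is $\omega$-closed and unbounded in $\lambda$, so $j''\gamma\subseteq z$.

If $y\subseteq\gamma$ is countable then $j(y)\subseteq z$. By elementarity, $y$ is covered by a set in $P_\alpha(\gamma)\cap\HOD$. There are at most $\gamma$ such sets, and each has fewer than $\alpha$ subsets. Thus $\gamma^\omega=\gamma$, a contradiction.
\end{proof}

\section{The Radin forcing}\label{sec:radin}
Our measure sequences carry finite labels. The members of the labels will be the successor cardinals of the final model.

\begin{definition}
Systems are defined by recursion on $\kappa$. For $\beta\geq\kappa$, let $\Ob(\kappa,\beta)$ be the set of \emph{objects} $\seq{v,x}$, where $v\in V_\kappa$ is a system, $x\subseteq\beta$, $x\cap\kappa=\kappa_v$, and $\otp x<\lambda_v$.

A \emph{system} is a triple $u=\seq{\kappa_u,s_u,\vec U_u}$ with the following properties.
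\begin{enumerate}
\item $\kappa=\kappa_u$ is inaccessible.
\item The \emph{label} $s_u$ is a nonempty finite set of cardinals $\rho>\kappa$ which are $2^\rho$-supercompact. We write $\lambda=\lambda_u=\min s_u$.
\item $\vec U_u=\seq{U_\xi\mid\xi<\lh u}$, where $\lh u<\lambda^+$ and $U_\xi=\seq{U_\xi(\beta)\mid\kappa\le\beta<\lambda}$.
\item Each $U_\xi$ has a \emph{witness} $\seq{j,w}$. This means that $j\colon V_\lambda\to M$ is elementary with critical point $\kappa$, $M$ is transitive, $V_\lambda\in M$, $\kappa_w=\kappa$, $\lambda_w=\lambda$, $\vec U_w=\vec U_u\res\xi$, and for each $\beta$ we have $\seq{w,j''\beta}\in j(\Ob(\kappa,\beta))$ and
\[
U_\xi(\beta)=\{X\subseteq\Ob(\kappa,\beta)\mid\seq{w,j''\beta}\in j(X)\}.
\]
\end{enumerate}
\end{definition}
By collapsing an elementary submodel of $M$ we may take witnesses of size $\lambda$. So being a system is absolute to $V_\theta$ for inaccessible $\theta$.

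Let $F_u(\beta)=\bigcap_{\xi<\lh u}U_\xi(\beta)$. This is the improper filter if $\lh u=0$. A set is \emph{$u$-positive} if it belongs to some $U_\xi(\beta)$.

Let $\nu=\seq{v,x}$ and $\mu=\seq{v',y}$ be objects, and let $e_x$ be the increasing enumeration of $x$. Put $\nu\res\beta=\seq{v,x\cap\beta}$. The \emph{lift} of $X\subseteq\Ob(\kappa,\beta)$ to $\beta'\ge\beta$ is $\{\nu\in\Ob(\kappa,\beta')\mid\nu\res\beta\in X\}$. Write $\mu\prec\nu$ if $v'\in V_{\kappa_v}$ and $y\subseteq x$, and in this case put $\mu/\nu=\seq{v',e_x^{-1}[y]}$. Let
\[
A\dn\nu=\{\mu/\nu\mid\mu\in A,\ \mu\prec\nu\},\qquad A\up\nu=\{\mu\in A\mid\nu\prec\mu\}.
\]
For $f\colon\beta\to\kappa$, let $f_\nu$ be $f$ with all its values on $x$ changed to $\kappa_v$. We agree that $f_\emptyset=f$ and $\emptyset\prec\nu$.

Suppose $\seq{j,w}$ is a witness and $\nu=\seq{w,j''\beta}$. The objects below $\nu$ in $M$ are exactly the $j(\mu)$ for $\mu\in\Ob(\kappa,\beta)$, and $j(\mu)/\nu=\mu$. Thus
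\begin{equation}\label{seed}
j(A)\dn\nu=A\quad\text{and}\quad j(f)\circ e_{j''\beta}=f.
\end{equation}
The filter $F_u(\beta)$ is $\kappa$-complete, and a set is large if and only if its lifts are. Given $\zeta<\beta$, $\mu$, $f$ and $A\in F_u(\beta)$, almost all $\nu=\seq{v,x}$ satisfy
\[
\zeta\in x,\qquad\mu\prec\nu,\qquad f''x\subseteq\kappa_v,\qquad A\dn\nu\in F_v(\otp x).
\]
Also, if each $B_{t,\mu}$ is in $F_u(\beta)$, then so is the \emph{diagonal intersection}
\[
\{\nu=\seq{v,x}\mid\nu\in B_{t,\mu}\text{ for all }t\in V_{\kappa_v}\text{ and }\mu\prec\nu\}.
\]

\begin{definition}
A \emph{block} of $u$ is a triple $b=\seq{u,f,A}$, where $f\colon\beta\to\kappa_u$ for some $\beta\in[\kappa_u,\lambda_u)$, $A\in F_u(\beta)$, and $f''x\subseteq\kappa_v$ for all $\seq{v,x}\in A$. We call $\beta$ the domain of $b$. Put $\seq{u,g,B}\le^*b$ if $g\supseteq f$ and $B$ is contained in the lift of $A$.

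An object $\nu=\seq{v,x}\in A$ is \emph{addable} to $b$ if $A\dn\nu\in F_v(\otp x)$. Adding it replaces $b$ by the two blocks
\[
b\dn\nu=\seq{v,f\circ e_x,A\dn\nu},\qquad b\up\nu=\seq{u,f_\nu,A\up\nu}.
\]
A \emph{chain} $\nu_1\prec\dots\prec\nu_m$ of addable objects is added by adding $\nu_1$ to $b$, then $\nu_2$ to $b\up\nu_1$, and so on.

A condition in $\PP_u$ is a sequence $p$ of blocks $\seq{u_i,f_i,A_i}$, $i\le n$, with $u_n=u$. For $i<n$ we require $u_i\in V_{\kappa_{u_{i+1}}}$, and $u_i\in V_{\kappa_v}$ for all $\seq{v,x}\in A_{i+1}$. The \emph{stem} of $p$ is $\seq{u_i\mid i\le n}$. The order $\le^*$ is defined blockwise. We write $p+\vec\nu$ for the result of adding a chain, possibly empty, to each block of $p$. Finally, $q\le p$ if $q\le^*p+\vec\nu$ for some $\vec\nu$.
\end{definition}

\begin{claim}\label{order}
The relation $\le$ is transitive. If $q\le^*p+\vec\nu$, then $\vec\nu$ is determined by $p$ and $q$.
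\end{claim}
\begin{proof}
For $\mu\prec\nu=\seq{v,x}$ we have $(f_\mu)_\nu=f_\nu$ and $f_\mu\circ e_x=(f\circ e_x)_{\mu/\nu}$, and also
\[
(A\dn\nu)\dn(\mu/\nu)=A\dn\mu,\qquad (A\up\mu)\dn\nu=(A\dn\nu)\up(\mu/\nu).
\]
So one can add $\mu$ and then $\nu$ exactly when one can add $\nu$ and then $\mu/\nu$, and the results agree. Hence every finite succession of additions amounts to adding chains. Moreover, if $b'\le^*b$, $b$ has domain $\beta$, and $\nu$ is addable to $b'$, then $\nu\res\beta$ is addable to $b$ and $b'+\nu\le^*b+\nu\res\beta$. Transitivity follows.

For uniqueness, let $\seq{v_k,x_k}$, $1\le k\le m$, be the chain added to a block $\seq{u,f,A}$. Then $x_m$ is the set on which $f$ disagrees with the function of $u$ in $q$. For $k>1$, $e_{x_k}^{-1}[x_{k-1}]$ is the set on which $f\circ e_{x_k}$ disagrees with the function of $v_k$ in $q$.
\end{proof}

Fix a system $u$, write $\kappa=\kappa_u$ and $\lambda=\lambda_u$, and let $G\subseteq\PP_u$ be generic. Let $C$ be the set of all $\kappa_v$, including $\kappa$, for $v$ occurring in the stem of a member of $G$. For $\alpha\in C$ let $u_\alpha$ be the corresponding system, with label $s_\alpha$, and let $\lambda_\alpha=\min s_\alpha$. The usual density arguments show that $C$ is closed, and that $\alpha$ is a limit point of $C$ exactly when $\lh u_\alpha>0$. For $\alpha<\kappa$ let $\nx(\alpha)$ be the next point of $C$. Note that $s_\alpha\subseteq(\alpha,\nx(\alpha))$.

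Below a condition in which $u_\alpha$ occurs, the forcing is the product of its lower and upper parts. We write $G_\alpha$ for the induced $\PP_{u_\alpha}$-generic filter. For $\alpha<\kappa$, take a condition in $G$ in which $u_\alpha$ is followed by a block whose set is empty. Let $\PP^\alpha$ be the cone below its upper part, and $G^\alpha$ the induced generic filter. Then $|\PP_{u_\alpha}|=\lambda_\alpha$, and $\le^*$ is $\nx(\alpha)$-closed on $\PP^\alpha$.

\begin{definition}
The \emph{trace} of $p\in G$ is the following function $T_p$ on $C$. If $u_\alpha$ occurs in $p$, then $T_p(\alpha)$ is the domain of its block. Otherwise $T_p(\alpha)$ is the unique object $\nu=\seq{u_\alpha,x_\alpha}$ with $p+\nu\in G$.

An extension $q\le^*p+\vec\nu$ of $p$ is \emph{tight} if it has the same functions as $p+\vec\nu$.
\end{definition}
Traces are well defined by Claim~\ref{order}. If $q\le p$ are in $G$, then $T_p$ is computed from $T_q$, $p$ and $q$. If $q$ is a tight extension, then conversely $T_q$ is computed from $T_p$, $p$ and $q$.

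\begin{claim}\label{trace}
Let $p\in G$ have top domain $\beta$.
\begin{enumerate}
\item Suppose $\lh u>0$. Each set in $F_u(\beta)$ contains $T_p(\alpha)$ for all large $\alpha<\kappa$, and each $u$-positive set does so for unboundedly many $\alpha$. The sets $x_\alpha$ coming from the top block form a continuous increasing sequence with union $\beta$.
\item The set of tight extensions of $p$ lying in $G$ is definable from $T_p$.
\end{enumerate}
\end{claim}
\begin{proof}
Clause (1) is a density argument. For continuity, apply the statement about the union to $G_\alpha$.

For (2), let $q\le^*p'=p+\vec\nu$ be tight. Clearly $p'\in G$ if and only if $\vec\nu$ consists of values of $T_p$. Assume this holds. We check that $q\in G$ if and only if each object $T_{p'}(\alpha)$ lies in the set of the corresponding block of $q$.

Necessity is clear. For sufficiency, let $r\le^*p'+\vec\mu$ be in $G$. Each $\mu$ in $\vec\mu$ lies in the appropriate set $A$ of $q$. It is addable to $q$, since otherwise the complement of $A\dn\mu$ would be positive, and (1) would give an object $T_{p'}(\alpha)\prec\mu$ outside $A$. So $q+\vec\mu$ is defined, and it is compatible with $r$. Thus $q$ is compatible with every member of $G$, and $q\in G$.
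\end{proof}

We turn to the Prikry property.

\begin{lemma}\label{capture}
Let $D_i\subseteq\PP_u$ be open for $i<\kappa$. The function of any block of $u$ has an extension $f\colon\beta\to\kappa$, with $\beta<\lambda$, such that the following holds for all $t\in V_\kappa$, $\mu\in\Ob(\kappa,\beta)\cup\{\emptyset\}$ and $i<\kappa$. If $t\cat\seq{u,g,B}\in D_i$ for some $g\supseteq f_\mu$ and $B$, then $t\cat\seq{u,f_\mu,B'}\in D_i$ for some $B'$.
\end{lemma}
\begin{proof}
We extend the function in $\kappa$ rounds, taking unions at limits. If a round starts with domain $\beta'$, we treat in turn the fewer than $\lambda$ triples $\seq{t,\mu,i}$ with $\mu\in\Ob(\kappa,\beta')\cup\{\emptyset\}$. Let $h$ be the current function. If $t\cat\seq{u,g,B}\in D_i$ for some $g\supseteq h_\mu$ and $B$, choose such a $g$ and extend $h$ by copying $g$ outside $\dom h$.

Let $f$ be the final function. The set in an object has size less than $\kappa$, so every triple was treated. If $f_\mu$ has a suitable extension, then so did $h_\mu$ at that time, and the $g$ chosen satisfies $g\subseteq f_\mu$. Now use that $D_i$ is open.
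\end{proof}

Say that $p$ \emph{secures} an open set $D$ if the tight extensions of $p$ in $D$ are predense below $p$. Let $D^+$ be the set of such $p$. Call $D$ \emph{closed} if it is open and $D^+=D$. For example, the conditions forcing a given statement form a closed set.

\begin{claim}
If $D$ is open, then $D^+$ is closed and contains $D$.
\end{claim}
\begin{proof}
Tightness is reflexive and transitive, so it is enough to show that $D^+$ is open. Let $q\le p\in D^+$, and consider a generic filter containing $q$. It contains a tight extension $t\in D$ of $p$, and some $r\le q,t$. Add chains to $q$ and $t$ to get $q',t'\ge^*r$. By Claim~\ref{order}, $q'$ and $t'$ directly extend the same $p+\vec\nu$, and $t'$ has the functions of $p+\vec\nu$. Intersect the sets of $q'$ with the lifts of those of $t'$. This gives a tight extension of $q$ lying between $r$ and $t$.
\end{proof}

\begin{lemma}\label{top}
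Let $D\subseteq\PP_u$ be closed and let $b$ be a block of $u$. There is $b^*\le^*b$ such that whenever $t\cat b^*$ is a condition, $r\le\seq{b^*}$ and $t\cat r\in D$, we have $t\cat b^*\in D$.
\end{lemma}
\begin{proof}
Let $f\colon\beta\to\kappa$ be given by Lemma~\ref{capture} for $b$ and $D$. Call $\seq{t,\mu}$ \emph{good} if $t\cat\seq{u,g,B}\in D$ for some $g\supseteq f_\mu$ and $B$. For each good pair choose $B_{t,\mu}$ with $t\cat\seq{u,f_\mu,B_{t,\mu}}\in D$. Let $E$ be the diagonal intersection of these sets.

For any pair $\seq{t,\mu}$, let $X_{t,\mu}$ be the set of $\nu=\seq{v,x}\succ\mu$ for which there is a block $c_\nu$ of $v$, whose function extends $f_\mu\circ e_x$, such that $\seq{t\cat c_\nu,\nu}$ is good. We claim that if $X_{t,\mu}$ is $u$-positive, then $\seq{t,\mu}$ is good.

Suppose $X_{t,\mu}\in U_\xi(\beta)$, and let $\seq{j,w}$ be a witness for $U_\xi$. Write
\[
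j(\nu\mapsto c_\nu)(\seq{w,j''\beta})=\seq{w,g,B},\qquad\gamma=\dom g.
\]
Then $g\supseteq f_\mu$, $\gamma<\lambda$, and $B\in U_\eta(\gamma)$ for all $\eta<\xi$. Define subsets of $\Ob(\kappa,\gamma)$ by
\begin{align*}
Y&=\{\nu=\seq{v,x}\mid\nu\res\beta\in X_{t,\mu}\text{ and }c_{\nu\res\beta}=\seq{v,g\circ e_x,B\dn\nu}\},\\
Z&=\{\nu=\seq{v,x}\mid Y\dn\nu\text{ is $v$-positive}\}.
\end{align*}
By \eqref{seed}, $Y\in U_\xi(\gamma)$, and $Z\in U_\eta(\gamma)$ for all $\eta>\xi$. Let $A$ consist of those $\nu=\seq{v,x}\in B\cup Y\cup Z$ with $\nu\res\beta\in E$, $t\in V_{\kappa_v}$ and $g''x\subseteq\kappa_v$. Then $c=\seq{u,g,A}$ is a block.

Consider a generic filter containing $t\cat c$, and the objects of the trace of $t\cat c$ which come from $c$. Let $\nu=\seq{v,x}$ be the first one in $Y$. No earlier one is in $Z$, by Claim~\ref{trace}(1), so all earlier ones are in $B$. By the proof of Claim~\ref{trace}(2), the filter contains the tight extension
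\[
t\cat\seq{v,g\circ e_x,(A\cap B)\dn\nu}\cat(c\up\nu).
\]
Put $t'=t\cat c_{\nu\res\beta}$. By the choice of $E$, this condition extends $t'\cat\seq{u,f_{\nu\res\beta},B_{t',\nu\res\beta}}$, so it is in $D$. Hence $t\cat c\in D^+=D$, and $\seq{t,\mu}$ is good.

For a pair which is not good, let $B_{t,\mu}$ be the complement of $X_{t,\mu}$. Choose $b^*=\seq{u,f,A^*}\le^*b$ with $A^*$ inside the diagonal intersection of all the sets $B_{t,\mu}$. Suppose $t\cat r\in D$, where
\[
r=\seq{c_1,\dots,c_{m+1}}\le^*b^*+\seq{\nu_1,\dots,\nu_m}.
\]
Put $t_k=t\cat\seq{c_1,\dots,c_k}$ and $\nu_0=\emptyset$. The pair $\seq{t_m,\nu_m}$ is good. If $k>0$ and $\seq{t_k,\nu_k}$ is good, then $\nu_k$ lies in both $X_{t_{k-1},\nu_{k-1}}$ and $B_{t_{k-1},\nu_{k-1}}$, so $\seq{t_{k-1},\nu_{k-1}}$ is good. Therefore $\seq{t,\emptyset}$ is good. Since $A^*\subseteq B_{t,\emptyset}$, we get $t\cat b^*\in D$.
\end{proof}

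\begin{corollary}\label{prikry}
If $D$ is closed, then every condition has a direct extension which is in $D$ or has no extension in $D$. In particular $\PP_u$ has the Prikry property, and every dense open set is secured by a direct extension of any given condition.
\end{corollary}
\begin{proof}
Use induction on the number of blocks. Apply Lemma~\ref{top} to the top block, and then the induction hypothesis to the closed set $\{t\mid t\cat b^*\in D\}$ in the lower factor.
\end{proof}

\begin{corollary}\label{short}
Let $\alpha\in C\cap\kappa$, and let $E\times G^\alpha$ be generic for $\EE\times\PP^\alpha$, where $|\EE|<\nx(\alpha)$. Let $\seq{D_i\mid i<\gamma}\in V$ be dense open subsets of this product, with $\gamma<\nx(\alpha)$. Then there is $h^*\in G^\alpha$ such that each $D_i$ contains a pair $\seq{d,h}\in E\times G^\alpha$ with $h$ a tight extension of $h^*$.
\end{corollary}
\begin{proof}
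For $d\in\EE$ and $i<\gamma$, consider the set of $h$ such that either $\seq{d,h}\in D_i$, or $\seq{d,h'}\notin D_i$ for all $h'\le h$. It is dense and open. By Corollary~\ref{prikry} and the closure of $\le^*$, some $h^*\in G^\alpha$ secures all these sets. This $h^*$ is as required.
\end{proof}

\begin{corollary}\label{cards}
Let $\alpha\in C$.
\begin{enumerate}
\item If $\alpha<\kappa$, then all bounded subsets of $\nx(\alpha)$ in $V[G]$ lie in $V[G_\alpha]$.
\item If $\alpha$ is a limit point of $C$, then $\alpha$ is a strong limit cardinal and $\lambda_\alpha=\alpha^+$ in $V[G]$. Each $\beta<\lambda_\alpha$ has size at most $\alpha$ in some $V[T_p]$.
\item All other members of labels $s_\alpha$ remain inaccessible in $V[G]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clause (1) follows from the Prikry property and closure. Clause (3) follows from (1), since the forcing below a block of $u_\alpha$ with empty set is $\lambda_\alpha$-closed. So limit points of $C$ are strong limit cardinals.

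For the rest of (2) we may assume $\alpha=\kappa$. By Claim~\ref{trace}(1), traces collapse each $\beta\in(\kappa,\lambda)$ to $\kappa$. Given a condition and a name for a function from $\kappa$ to $\lambda$, let $D_i$ be the set of conditions deciding its $i$-th value. Extend the top function of the condition to $f$ as in Lemma~\ref{capture}. Every possible value is now forced by a condition of the form $t\cat\seq{u,f_\mu,B}$. Such conditions with the same $t$ and $\mu$ are compatible. So there are fewer than $\lambda$ possible values.
\end{proof}

\section{The symmetric model}\label{sec:sym}
Call two conditions \emph{similar} if they have the same stem, domains and sets. Conditions with the same stem have similar direct extensions. Let $p,q$ be similar and $r\le^*p+\vec\nu$. Each function of $r$ begins with the corresponding function of $p+\vec\nu$. Replace these initial segments by the functions of $q+\vec\nu$, and call the result $\Phi_{p,q}(r)$.

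This map is well defined by Claim~\ref{order}. It respects $\le^*$ and commutes with adding an object. So it is an isomorphism between the cones below $p$ and $q$, like those used in \cite{GM}. Its restriction below $r$ is $\Phi_{r,\Phi_{p,q}(r)}$, and $\Phi_{q,q'}\circ\Phi_{p,q}=\Phi_{p,q'}$.

Put $G\sim G'$ if $G'$ is generated by $\Phi_{p,q}''G$ for some $p\in G$ and some $q$ similar to $p$. This is an equivalence relation, and we write $[G]$ for the class of $G$. Note that $V[G']=V[G]$, and that for $r\le p$ in $G$ the trace of $r$ in $G$ equals the trace of $\Phi_{p,q}(r)$ in $G'$.

\begin{definition}
Let $\cT$ be the set of all traces of members of $[G]$, and let $N=\HOD_V(\{[G]\}\cup\cT)$. For $\alpha\in C$, define $\cT_\alpha$ and $N_\alpha$ in the same way in $V[G_\alpha]$.
\end{definition}
Each member of $\cT$ is computed from a trace of $G$. So each $y\in N$ is definable from $[G]$ and a single $T_p$. Then there is a name $\dot y$ whose value is $y$ under every member of $[G]$ which contains $p$ and gives it the trace $T_p$. Consequently, if $\theta$ is inaccessible and $u\in V_\theta$, then $V_\theta^N$ is the model $N$ as computed in $V_\theta[G]$.

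\begin{claim}\label{local}
Let $\alpha\in C$, and suppose $C$ has no limit point in $(\alpha,\eta]$. Let $y\subseteq V_\eta^{N_\alpha}$ be definable from $[G]$ and a trace of $G$. Then $y$ belongs to $V[G_\alpha]$ and is definable there from $[G_\alpha]$ and a trace of $G_\alpha$. The same holds with both traces omitted. In particular $V_\eta^N=V_\eta^{N_\alpha}$.
\end{claim}
\begin{proof}
We may assume that any finitely many given systems $u_{\alpha'}$ occur in the condition whose trace is used. Note also that $[G]$ is computed from $[G_\alpha]$ and $G^\alpha$.

Suppose first that $\eta<\nx(\alpha)$. Then $y\in V[G_\alpha]$ by Corollary~\ref{cards}(1). Some $h\in G^\alpha$ forces over $V[G_\alpha]$ that the definition yields $y$, and this defines $y$ in $V[G_\alpha]$.

Suppose next that $\nx(\alpha)=\kappa$. Any two conditions of $\PP^\alpha$ have similar extensions, and the resulting isomorphism changes neither $[G]$ nor the trace. So a single condition of $G^\alpha$ decides membership in $y$ over $V[G_\alpha]$.

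The general case follows by using the first case at most once and the second finitely many times. The last assertion follows by induction on rank, since $[G_\alpha]$ is definable from $[G]$ and hence $N_\alpha\subseteq N$.
\end{proof}

\begin{claim}\label{singular}
A limit point of $C$ which is singular in $V[G]$ is singular in $N$.
\end{claim}
\begin{proof}
Let $g\colon\gamma\to\rho$ be cofinal, where $\gamma<\rho$ and $\rho$ is the limit point. Choose $\alpha\in C\cap(\gamma,\rho)$. Apply Corollary~\ref{short} with $\EE=\PP_{u_\alpha}$ to the sets of conditions deciding the values of $g$. For given $d\in\EE$ and $i<\gamma$, the pairs $\seq{d,h}$, with $h\in G^\alpha$ a tight extension of $h^*$, force at most one value for $g(i)$. By Claim~\ref{trace}(2), this partial map from $\EE\times\gamma$ to $\rho$ is in $N$. It is cofinal.
\end{proof}

From now on a limit point of $C$ is called regular or singular according to its status in $V[G]$.

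Let $\RR_u$ be the ordinary Radin forcing \cite{Rad} for $u$. It is defined like $\PP_u$, except that a block of $v$ has no function and its set lies in $F_v(\kappa_v)$. We identify an object $\seq{v,\kappa_v}$ with $v$. Put $A^0=\{v\mid\exists x\,\seq{v,x}\in A\}$. For $p\in\PP_u$, let $p^0\in\RR_u$ be obtained by erasing the functions and replacing each $A$ by $A^0$. This map preserves order. Let $G^0$ be the filter generated by $\{p^0\mid p\in G\}$. It depends only on $[G]$.

\begin{claim}\label{proj}
The filter $G^0$ is $\RR_u$-generic. Every set of ordinals definable from $[G]$ lies in $V[G^0]$.
\end{claim}
\begin{proof}
We first find, for each $p$, a condition $p^\flat\le^*p^0$ such that each extension of $p^\flat$ has the stem of an extension of $p$. This is done blockwise. Let $A_0$ be the set of addable objects of a block. Given $A_n$, choose $\nu_n(v)=\seq{v,x}\in A_n$ for each $v\in A_n^0$, and put
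\[
A_{n+1}=\{\nu=\seq{v,x}\in A_n\mid\nu_n(v')\prec\nu\text{ for all }v'\in A_n^0\cap V_{\kappa_v}\}.
\]
This set is large by diagonal intersection. Use the set $\bigcap_nA_n^0$ in $p^\flat$. An increasing sequence $v_0,\dots,v_m$ from it lifts to the chain $\nu_0(v_0)\prec\dots\prec\nu_m(v_m)$, as required.

If $r\le p^\flat$, then by shrinking sets we get $q\le p$ with $q^0\le^*r$. Genericity of $G^0$ follows.

Now let $y=\{\zeta\mid\varphi(\zeta,[G])\}$. Because of the maps $\Phi$, conditions with the same stem cannot decide $\varphi(\zeta,[\dot G])$ in opposite ways. Say that $r\in\RR_u$ \emph{affirms} $\zeta$ if each extension of $r$ has the stem of a condition forcing $\varphi(\zeta,[\dot G])$. If $p$ forces this statement, then $p^\flat$ affirms $\zeta$. So by density each $\zeta\in y$ is affirmed by a member of $G^0$.

Conversely, suppose $r\in G^0$ affirms $\zeta$. Any $q\in G$ with $q^0\le r$ which decides the statement must force it, so $\zeta\in y$. Hence $y\in V[G^0]$.
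\end{proof}

By Claims~\ref{local} and~\ref{proj},
\begin{equation}\label{radinlocal}
V[G^0]\text{ and }V[G_\alpha^0]\text{ have the same bounded subsets of }\nx(\alpha).
\end{equation}
The inaccessible cardinals of the final model have to be large in $\HOD$ as well. This is provided by the second half of the next lemma.

\begin{lemma}\label{large}
Let $\theta<\kappa$ be a member of a label $s_\alpha$, or a regular limit point of $C$. Then $V[G^0]$ satisfies that $\theta$ is $2^\theta$-supercompact.
\end{lemma}
\begin{proof}
If $\theta\in s_\alpha$, use \eqref{radinlocal} and the Levy--Solovay theorem, as $|\RR_{u_\alpha}|\le2^\alpha<\theta$.

Let $\alpha$ be a regular limit point, and write $v=u_\alpha$ and $\vec U_v=\seq{U_\xi\mid\xi<\lh v}$. We claim that
\begin{equation}\label{repeat}
\bigcap_{\eta<\xi}U_\eta(\alpha)=F_v(\alpha)\quad\text{for some }\xi<\lh v.
\end{equation}
Suppose not. In $V$, list the $v$-positive subsets of $\Ob(\alpha,\alpha)$ as $\seq{Y_\zeta\mid\zeta<\beta}$, where $\beta=2^\alpha<\lambda_\alpha$. For each $\xi<\lh v$, some $Y_\zeta$ belongs to no $U_\eta(\alpha)$ with $\eta<\xi$. Hence $F_v(\beta)$ contains
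\[
E=\{\seq{w,x}\mid\text{for some }\zeta\in x,\ Y_\zeta\cap V_{\kappa_w}\text{ is not $w$-positive}\}.
\]
Take a trace of $G_\alpha$ with top domain at least $\beta$, and let $\seq{u_\gamma,x_\gamma}$ be the restrictions to $\beta$ of the objects from its top block. They lie in $E$ for all large $\gamma$. Each $Y_\zeta$ contains $u_\gamma$ for unboundedly many $\gamma<\alpha$. The sets $x_\gamma$ have size less than $\alpha$ and increase continuously.

Since $\alpha$ is regular, there are arbitrarily large limit points $\gamma<\alpha$ such that for each $\zeta\in x_\gamma$, the set $Y_\zeta$ contains $u_{\gamma'}$ for unboundedly many $\gamma'<\gamma$. By Claim~\ref{trace}(1), each such $Y_\zeta\cap V_\gamma$ is $u_\gamma$-positive. So $\seq{u_\gamma,x_\gamma}\notin E$, a contradiction.

We finish with the usual repeat point argument. Let $\xi$ satisfy \eqref{repeat}, and let $j\colon V_{\lambda_\alpha}\to M$ and $w$ be a witness for $U_\xi$. Apart from the name of its top system, $\RR_v$ depends only on $F_v(\alpha)$. So we may regard it as an element of $V_{\lambda_\alpha}$, and $\RR_w=\RR_v$.

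For $r\in\RR_v$ with top set $B$, the system $w$ can be added to $j(r)$. The lower part of the result is $r$, and its top set is $j(B)\up w$. Since $j\res V_\eta\in M$ for all $\eta<\lambda_\alpha$, the intersection of all the sets $j(B)\up w$ is a large set in $M$. Let $H$ be generic for the upper factor below this set. Then $j$ lifts to $j\colon V_{\lambda_\alpha}[G_\alpha^0]\to M[G_\alpha^0\times H]$.

For $\alpha\le\beta<\lambda_\alpha$, the normal measure on $P_\alpha(\beta)$ derived from $j''\beta$ belongs to $M[G_\alpha^0\times H]$. Every condition of $\RR_v$ has the form $p^0$, so \eqref{radinlocal} is forced by $\RR_v$. By elementarity, $H$ adds no bounded subset of $\lambda_\alpha$ to $M[G_\alpha^0]$. So the measure is in $V[G_\alpha^0]$. By \eqref{radinlocal}, $\alpha$ is $\beta$-supercompact in $V[G^0]$ for all $\beta<\lambda_\alpha$.
\end{proof}

We now produce elementary embeddings inside $N$. Call $u$ \emph{saturated} if every system obtained from $u$ by appending one more term to $\vec U_u$ has the same filters $F_u(\beta)$ as $u$. This is a form of the weak repeat point property. It is absolute to $V_\theta$ for inaccessible $\theta$.

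\begin{claim}\label{exists}
Let $\kappa$ be extendible. There is a saturated system $u$ with $\kappa_u=\kappa$ and $|s_u|=3$ for which the following set is $u$-positive:
\[
S=\{v\in V_\kappa\mid v\text{ is saturated and $\kappa_v$ is $\theta$-supercompact for all }\theta<\kappa\}.
\]
\end{claim}
\begin{proof}
By extendibility there is a proper class of cardinals $\rho$ which are $2^\rho$-supercompact, so a label can be chosen. Starting from the empty sequence, append terms which shrink one of the filters for as long as this is possible. The filters are contained in $V_\lambda$, so the process stops before $\lambda^+$. It ends with a saturated system $u$.

Let $j\colon V_\theta\to V_{\theta'}$ have critical point $\kappa$, where $\theta$ is inaccessible, $u\in V_\theta$ and $j(\kappa)>\theta$. Then $\seq{j\res V_\lambda,u}$ is a witness for a term which can be appended to $\vec U_u$. By saturation, $u\in j(B)$ for all $B\in F_u(\kappa)$. Also $u\in j(S)$, since $\kappa$ is supercompact. So the complement of $S$ is not in $F_u(\kappa)$.
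\end{proof}

\begin{lemma}\label{embed}
Suppose $u$ is saturated, $\theta$ is inaccessible, $u\in V_\theta$, and $\kappa$ is $\theta$-supercompact. For each $y\in V_\theta^N$ there are $\bar\kappa\in C\cap\kappa$, a $V$-inaccessible $\bar\theta<\nx(\bar\kappa)$, and an elementary embedding $\pi\colon V_{\bar\theta}^N\to V_\theta^N$ such that:
\begin{enumerate}
\item $\pi\in N$, its critical point is $\bar\kappa$, $\pi(u_{\bar\kappa})=u$, and $y\in\ran\pi$.
\item For all $z\in V^N_{\bar\theta}$ and all formulas $\varphi$,
\[
V_{\bar\theta}[G_{\bar\kappa}]\vDash\varphi([G_{\bar\kappa}],z)\iff V_\theta[G]\vDash\varphi([G],\pi(z)).
\]
\end{enumerate}
Moreover, $\kappa$ is a regular limit point of $C$.
\end{lemma}
\begin{proof}
Let $y$ be definable in $V_\theta[G]$ from $[G]$, $T_{p_0}$ and $a_0\in V_\theta$. We argue by density below $p_0$, so let $p\le p_0$.

Take a $\theta$-supercompactness embedding $j\colon V\to M$. By saturation, $\seq{u,j''\beta}\in j(B)$ for all $\beta$ and $B\in F_u(\beta)$. In particular $\lh u>0$. Since $j\res V_\theta\in M$, we can reflect as in \cite{Mag}. We get an inaccessible $\bar\theta<\kappa$, a system $w$, and an elementary $\pi_0\colon V_{\bar\theta}\to V_\theta$ with critical point $\bar\kappa=\kappa_w$, such that $\pi_0(w)=u$, the sets $p_0,p,a_0$ are in $\ran\pi_0$, and
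\[
\nu_\beta=\seq{w,\pi_0''\beta}\in\pi_0(B)\quad\text{for all }\beta\in[\bar\kappa,\lambda_w)\text{ and }B\in F_w(\beta).
\]

Put $\delta=\sup\pi_0''\lambda_w<\lambda$. Let $A^*$ be the set of $\nu=\seq{v,x}\in\Ob(\kappa,\delta)$ such that $\kappa_v>\bar\theta$, $\pi_0''\lambda_w\subseteq x$, and $\nu\res\pi_0(\beta)\in\pi_0(B)$ for all $\beta$ and $B$ as above. By $\kappa$-completeness, $A^*\in F_u(\delta)$.

For $r\in\PP_w$ with top function $f\colon\beta\to\bar\kappa$, let $c_r=\seq{u,g,A^*}$, where $g$ is $\pi_0(f)_{\nu_\beta}$ extended by zeros to $\delta$. These blocks are all similar. As in \eqref{seed}, $\nu_\beta$ is addable to $\pi_0(r)$, and the lower part of the result is $r$. Therefore
\begin{equation}\label{master}
r\cat c_r\le^*\pi_0(r)+\nu_\beta.
\end{equation}
Let $\bar p=\pi_0^{-1}(p)$ and $c=c_{\bar p}$. Then $\bar p\cat c\le p$, so by density we may assume $\bar p\cat c\in G$. Write $G=\bar G\times H$, where $\bar G=G_{\bar\kappa}$ and $H$ is generic below $c$. Note that $\nx(\bar\kappa)>\bar\theta$.

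For $T\in\cT_{\bar\kappa}$ with top domain $\beta$, define $T^*$ on $C$ by
\[
T^*(\gamma)=\begin{cases}
\pi_0(T(\gamma))&\gamma<\bar\kappa,\\
\nu_\beta&\gamma=\bar\kappa,\\
T_{\bar p\cat c}(\gamma)\res\pi_0(\beta)&\bar\kappa<\gamma<\kappa,\\
\pi_0(\beta)&\gamma=\kappa.
\end{cases}
\]
We do not have $\pi_0''\bar G\subseteq G$. However, for $r\in\bar G$, the filter $G(r)$ generated by $\bar G\times\Phi_{c,c_r}''H$ belongs to $[G]$ and contains $\pi_0(r)$. If $r\le q$, then by \eqref{master} the trace of $\pi_0(q)$ in $G(r)$ is $T_q^*$. We claim that for $q\in\bar G$ and $a\in V_{\bar\theta}$,
\begin{equation}\label{transfer}
V_{\bar\theta}[\bar G]\vDash\varphi([\bar G],T_q,a)\iff V_\theta[G]\vDash\varphi([G],T_q^*,\pi_0(a)).
\end{equation}
Indeed, let $r\le q$ in $\bar G$ decide the left side. Then $\pi_0(r)$ decides the corresponding statement about the trace of $\pi_0(q)$ in the same way, and we evaluate this statement with $G(r)$. The argument applies equally to several traces at once, and to any member of $[\bar G]$ in place of $\bar G$.

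By Claim~\ref{local}, $V^N_{\bar\theta}=V_{\bar\theta}^{N_{\bar\kappa}}$. If a member $z$ of this set is defined in $V_{\bar\theta}[\bar G]$ from $[\bar G]$, $T_q$ and $a$, let $\pi(z)$ be defined in $V_\theta[G]$ by the same formula from $[G]$, $T_q^*$ and $\pi_0(a)$. By \eqref{transfer}, $\pi$ is well defined, extends $\pi_0$, and satisfies (2). In particular it is elementary into $V_\theta^N$. Since $G(\bar p)=G$, we have $T_{p_0}=T_q^*$ for $q=\pi_0^{-1}(p_0)$, so $y\in\ran\pi$.

Every member of $[\bar G]$ shares with $\bar G$ the traces of all sufficiently strong conditions, and so gives the same map $\pi$. Hence $\pi$ is definable from $[G]$ and $T_{\bar p\cat c}$, and $\pi\in N$.

Finally, let $y\in N$ map some $\gamma<\kappa$ into $\kappa$. If $y\in\ran\pi$, then $\gamma<\bar\kappa$ and $\ran y\subseteq\bar\kappa$. So $\kappa$ is regular in $N$, and by Claim~\ref{singular} also in $V[G]$.
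\end{proof}

\section{The global model}\label{sec:global}
We now prove Theorem~\ref{main}. Let $\kappa$ be extendible, let $u$ be given by Claim~\ref{exists}, and let $G$ and $N$ be as above. By Lemma~\ref{embed}, $\kappa$ is regular. Put
\[
\Lambda=\{\omega\}\cup\{\alpha\mid\alpha\text{ is a limit point of }C\}\cup\bigcup_{\alpha\in C}s_\alpha.
\]
These will be the cardinals. The set $\Lambda$ is closed, and its successor points are the members of the labels. For $\sigma\in\Lambda$ below $\max\Lambda$, let $\sigma^*$ be the next point of $\Lambda$.

In $N$ we define an iteration $\seq{\KK_\sigma\mid\sigma\in\Lambda}$. We take direct limits at regular limit points and inverse limits at singular ones. The iterand at a singular limit point is trivial. At any other $\sigma<\max\Lambda$, the iterand $\QQ_\sigma$ is defined in $N[K_\sigma]$. It consists of the partial functions $c$ on $\sigma^*\times\sigma$, of size less than $\sigma$, with $c(\eta,\xi)\in X_\eta$, ordered by extension. The sets $X_\eta$ are as follows.
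\begin{itemize}
\item If $\sigma$ is $\omega$ or a successor point of $\Lambda$, then $X_\eta=V_{\eta+1}^{N[K_\sigma]}$.
\item If $\sigma$ is a regular limit point, then $X_\eta=\{\emptyset\}\cup\{T\in\cT_\sigma\mid T(\sigma)\le\eta\}$.
\end{itemize}
Thus the generic filter $K(\sigma)$ at stage $\sigma$ gives surjections of $\sigma$ onto all the $X_\eta$. At this stage we use the names in $V^N_{\sigma^*+1}$.

Let $\KK=\KK_{\max\Lambda}$. It is definable from $[G]$. By Claim~\ref{local}, if $\alpha\in C$ and $C$ has no limit point in $(\alpha,\rho]$, then $\KK_\rho$ is computed in $V[G_\alpha]$ from $[G_\alpha]$ and the finite set $\Lambda\cap(\alpha,\rho]$. Let $K\subseteq\KK$ be generic over $V[G]$.

\begin{claim}\label{dc}
Let $\rho\in s_\alpha$, and assume $\rho$ is not the successor in $\Lambda$ of a singular limit point. Then $N[K_\rho]$ satisfies $\DC_\gamma$ for all $\gamma<\rho$. If $\alpha=\kappa$, it satisfies the axiom of choice.
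\end{claim}
\begin{proof}
Every trace of $G_\alpha$ is definable from $K_\rho$. Indeed, if $C$ has no limit point $\le\alpha$, these traces are in $V$. Otherwise they are computed from members of $\cT_{\alpha_0}$, where $\alpha_0$ is the largest such limit point. One of the stages $\alpha_0$ and $\lambda_{\alpha_0}$ precedes $\rho$ and enumerates $\cT_{\alpha_0}$.

If $\alpha=\kappa$, it follows that every element of $N[K_\rho]$ is definable in $V[G][K_\rho]$ from $[G]$ and $K_\rho$. Comparing definitions well-orders any given set, and Claim~\ref{names} puts the well-ordering in $N[K_\rho]$.

Assume $\alpha<\kappa$. For $h\in G^\alpha$ let $T_h$ be its trace, a function on $C\setminus(\alpha+1)$. Each element of $N[K_\rho]$ has a \emph{code} $\seq{h,a}$. Here $h\in G^\alpha$, and $a\in V$ specifies a definition of the element from $[G]$, $K_\rho$ and $T_h$ in a rank initial segment of $V[G][K_\rho]$.

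Suppose a sequence of codes $\seq{\seq{h_i,a_i}\mid i<\gamma}$, with $\gamma<\rho$, is definable from $[G_\alpha]$, $G^\alpha$ and $K_\rho$. We show that the sequence of coded sets is in $N[K_\rho]$. Apply Corollary~\ref{short} with $\EE=\PP_{u_\alpha}*\dot\KK_\rho$. We get $h^*\in G^\alpha$ such that for each $i$, some tight extension $h\le h_i$ of $h^*$ lies in $G^\alpha$ and forces over $V[G_\alpha][K_\rho]$ that the $i$-th code is $\seq{h_i,a_i}$.

This forcing relation is definable from $[G]$ and $K_\rho$. So by Claim~\ref{trace}(2), the sequence of codes is definable from $[G]$, $K_\rho$ and $T_{h^*}$. So is $\seq{T_{h_i}\mid i<\gamma}$, since $T_{h_i}$ is computed from $T_h$, and $T_h$ from $T_{h^*}$. Now apply Claim~\ref{names}.

Given an instance of $\DC_\gamma$ in $N[K_\rho]$, build the required sequence in $V[G][K_\rho]$. At each step choose the element with the least code, relative to a well-ordering in $V$. By what we have shown, the sequence and all its initial segments are in $N[K_\rho]$.
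\end{proof}

\begin{lemma}\label{preserve}
Let $\rho\in\Lambda$ be regular in $V[G]$. Then $\rho$ is regular in $N[K_\rho]$. If $\rho$ is a successor point of $\Lambda$, then the rest of the iteration adds no sequences of length less than $\rho$ of elements of $N[K_\rho]$.
\end{lemma}
\begin{proof}
We use induction along $\Lambda$. Let $\rho\in\Lambda$, and assume that the first assertion is forced at all smaller points.

Let $\sigma<\rho$ be a successor point. We check that the tail $\KK_\rho/K_\sigma$ is $\sigma$-closed in $N[K_\sigma]$. Given a name for a short descending sequence, take at each coordinate the canonical name for the union. No choice is needed, and the union is a condition by the induction hypothesis. The support is bounded below each regular limit point $\tau>\sigma$. This is because $|\KK_\sigma|<\tau$ in $V[G]$, so the terms of the sequence have fewer than $\tau$ possible values.

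By Claim~\ref{dc} and Fact~\ref{dcfact}, the tail adds no sequences of length less than $\sigma$, except possibly when $\sigma=\lambda_\alpha$ for a singular limit point $\alpha$. In that case $N[K_\sigma]$ inherits $\DC_\gamma$, for all $\gamma<\alpha$, from earlier stages. So the tail adds no sequences of length less than $\alpha$. Since $\alpha$ is singular in $N$, it adds none of length $\alpha$ either. This is enough, by Corollary~\ref{cards}(2).

It remains to prove the first assertion at $\rho$. Suppose $\rho$ is a regular limit point, or the successor of a singular limit point. A short cofinal sequence in $\rho$ can then be taken to have length less than some successor point $\sigma<\rho$. It would lie in $N[K_\sigma]\subseteq V[G][K_\sigma]$. This is impossible, as $|\KK_\sigma|<\rho$ in $V[G]$.

Suppose finally that $\rho=\sigma^*$ with $\sigma$ regular. For $\eta<\rho$, let $\QQ_\sigma\res\eta$ be the set of conditions with domain contained in $\eta\times\sigma$. We claim that in $N[K_\sigma]$,
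\begin{equation}\label{bounded}
\text{every map from }(\QQ_\sigma\res\eta)\times\sigma\text{ to $\rho$ is bounded}.
\end{equation}
If $\sigma$ is not a limit point, this holds because $\rho$ is inaccessible in $V[G][K_\sigma]$.

Let $\sigma$ be a limit point. Then $|\KK_\sigma|=\sigma$ in $V[G]$, so $\rho$ is regular in $N[K_\sigma]$. The earlier stages enumerate $V_\sigma^N$ and all bounded subsets of $\sigma$ in $N[K_\sigma]$. Hence $|V_\sigma^N|=\sigma^{<\sigma}=\sigma$ there. Also $|\eta|\le\sigma$, so it suffices to see that $|X_\eta|\le\sigma$.

Fix a trace $T_p$ of $G_\sigma$ with top domain at least $\eta$. A trace $T\in X_\eta$ with top domain $\beta$ satisfies $T(\gamma)=T_p(\gamma)\res\beta$ for all large $\gamma<\sigma$. For a sufficiently large $\gamma$, take $T\res\gamma$ and replace each object $\nu$ of the top block by $\nu/T(\gamma)$. The result lies in $V_\sigma^N$, and together with $\beta$ and $\gamma$ it determines $T$. This proves \eqref{bounded}.

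All ordinals below $\rho$ have size at most $\sigma$ in $N[K_\rho]$, so consider a $\QQ_\sigma$-name for a function $g\colon\sigma\to\rho$. Using \eqref{bounded}, close off in $\sigma$ steps. We get $\eta<\rho$ such that for all $i<\sigma$, each condition in $\QQ_\sigma\res\eta$ has an extension in $\QQ_\sigma\res\eta$ forcing $g(i)<\eta$. These extensions are predense in $\QQ_\sigma$. So $g$ is bounded.
\end{proof}

\begin{corollary}\label{zfc}
The model $N[K]$ satisfies ZFC. Its infinite cardinals up to $\max\Lambda$ are the members of $\Lambda$, GCH holds below $\max\Lambda$, and $\kappa$ is inaccessible. The forcing $\KK$ is weakly homogeneous in $N$.
\end{corollary}
\begin{proof}
Choice holds by Claim~\ref{dc}. The cardinals are identified by Lemma~\ref{preserve} and Corollary~\ref{cards}(2). All subsets of $\sigma\in\Lambda$ lie in $N[K_{\sigma^*}]$, and stage $\sigma^*$ enumerates them in length $\sigma^*$. If $\sigma^*=\max\Lambda$, there is no such stage, but then $\QQ_\sigma$ is a Levy collapse of an inaccessible cardinal over a model of ZFC. In either case $2^\sigma=\sigma^*$.

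Given $c,d\in\QQ_\sigma$, let $\zeta<\sigma$ be the least strict bound on the second coordinates in their domains. Interchanging the second coordinates $\xi$ and $\zeta+\xi$, for all $\xi<\zeta$, is an automorphism which makes $c$ compatible with $d$. This automorphism is canonical and fixes the trivial condition. Also, $\QQ_\sigma$ depends only on the model $N[K_\sigma]$ and parameters in $N$, so its name is invariant under automorphisms of $\KK_\sigma$ in $N$. Hence these automorphisms can be applied stage by stage, as in \cite{DF}, without any use of choice. This makes any given condition of $\KK$ compatible with any other.
\end{proof}

The labels serve the next lemma. They allow any finitely many cardinals above $\alpha$ to be copied at a smaller point of $C$.

\begin{lemma}\label{lift}
Let $\alpha\in C$ with $u_\alpha$ saturated, and let $\rho_0<\dots<\rho_n$ be the first $n+1$ points of $\Lambda$ above $\alpha$. Suppose that in $V$, $\theta>\rho_n$ is inaccessible and $\alpha$ is $\theta$-supercompact. Suppose also that $C$ has no limit point in $(\alpha,\theta]$. Then in $N[K]$, each $a\in H(\alpha^{+n+1})$ is in the range of an elementary embedding
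\[
\pi\colon H(\bar\alpha^{+n+1})\to H(\alpha^{+n+1})
\]
with critical point $\bar\alpha<\alpha$ and $\pi(\bar\alpha)=\alpha$.
\end{lemma}
\begin{proof}
We have $\rho_n=\alpha^{+n+1}$ in $N[K]$, and $a\in N[K_{\rho_n}]$. Fix a name $\dot a\in V_\theta^N$ for $a$. We argue by density, so let $k\in\KK_{\rho_n}$.

Replace the label of $u_\alpha$ by $\{\rho_0,\dots,\rho_n\}$. Since $\rho_0=\lambda_\alpha$, this only renames the top system of $\PP_{u_\alpha}$, and affects neither $N_\alpha$ nor saturation. By Claim~\ref{local}, $V_\theta^N=V_\theta^{N_\alpha}$. So Lemma~\ref{embed} gives $\pi\colon V_{\bar\theta}^N\to V_\theta^N$ in $N$, with critical point $\bar\alpha\in C$, such that $\dot a\in\ran\pi$, $k=\pi(\bar k)$ for some $\bar k$, and $\pi(s_{\bar\alpha})=\{\rho_0,\dots,\rho_n\}$.

Write $\bar\sigma$ for $\pi^{-1}(\sigma)$. Then $\bar\rho_0,\dots,\bar\rho_n$ are the first $n+1$ points of $\Lambda$ above $\bar\alpha$. By Lemma~\ref{embed}(2), $\pi(\KK_{\bar\rho_n})=\KK_{\rho_n}$. Both $\alpha$ and $\bar\alpha$ are regular, so direct limits are taken there. As $\pi$ is the identity on $V_{\bar\alpha}^N$, we get $k\res\alpha=\bar k\res\bar\alpha$.

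Define $k^*$ to agree with $\bar k$ below $\bar\rho_n$ and to be trivial on $[\bar\rho_n,\alpha)$. We define $k^*(\sigma)$ for $\sigma=\alpha,\rho_0,\dots,\rho_{n-1}$ in turn, maintaining that $k^*\res\sigma$ forces $\pi''K_{\bar\sigma}\subseteq K_\sigma$. This holds for $\sigma=\alpha$.

If it holds for $\sigma$, then $\pi$ lifts to
\[
\pi_\sigma\colon V^N_{\bar\theta}[K_{\bar\sigma}]\to V^N_\theta[K_\sigma],
\]
and $\pi_\sigma\in N[K_\sigma]$. The filter $K(\bar\sigma)$ belongs to $N[K_\sigma]$ and has size less than $\alpha$ there. Since $\sigma$ is regular, $\bigcup\pi_\sigma''K(\bar\sigma)$ is a condition in $\QQ_\sigma$. Let $k^*(\sigma)$ be its canonical name.

As $k^*\res\alpha$ forces $\bar k\in K_{\bar\rho_n}$, we have $k^*\le k$. By density we may assume $k^*\in K_{\rho_n}$. Then $\pi$ lifts to an embedding of $V^N_{\bar\theta}[K_{\bar\rho_n}]$ into $V^N_\theta[K_{\rho_n}]$ with $a$ in its range. By Lemma~\ref{preserve}, these models compute $H(\bar\rho_n)$ and $H(\rho_n)$, respectively, as $N[K]$ does. The restriction to $H(\bar\rho_n)$ is the required embedding.
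\end{proof}

The last step is to make $V[G^0]$ ordinal definable below $\kappa$, using McAloon's coding \cite{McA}. Choose $A\subseteq\kappa$ in $V[G^0]$ such that every bounded subset of $\kappa$ in $V[G^0]$ has the form $\{\zeta<\gamma\mid\delta+\zeta\in A\}$ for some $\gamma,\delta<\kappa$. In $N[K]$ let $\tau_\xi=\aleph_{\omega\cdot(\xi+1)+1}$. Let $\JJ$ be the Easton product of the forcings $\Add(\tau_\xi,\tau_\xi^{++})$ for $\xi\in A$. Let $J\subseteq\JJ$ be generic, and put
\[
W=V_\kappa^{N[K][J]}.
\]
By Easton's theorem cofinalities are preserved, $\kappa$ remains inaccessible, and $\xi\in A$ if and only if $2^{\tau_\xi}>\tau_\xi^+$. In particular $W$ is a model of ZFC.

\begin{claim}\label{hod}
$\HOD^W=V_\kappa^{V[G^0]}$.
\end{claim}
\begin{proof}
The class $A$ is definable over $W$, which gives one inclusion. Let $y$ be a set of ordinals in $\HOD^W$. By the weak homogeneity of $\JJ$, it is ordinal definable from $A$ in $N[K]$. By that of $\KK$, it is ordinal definable from $A$ and $\KK$ in $N$. Now $N$, $\KK$ and $A$ are definable from $[G]$ in $V[G]$. Hence $y\in V[G^0]$ by Claim~\ref{proj}.
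\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Corollary~\ref{zfc} and Claim~\ref{singular}, an uncountable regular cardinal of $W$ is a member of a label or a regular limit point of $C$. Apply Lemma~\ref{large} and Claim~\ref{hod}.

(2) Let $\alpha\le\kappa$ be inaccessible in $N[K]$. The part $\JJ\res\alpha$ has size at most $\alpha$ and is defined from $A\cap\alpha$. The rest of $\JJ$ is $\alpha^{+\omega+1}$-closed. Hence $H(\alpha^{+n+1})$ of $N[K][J]$ is obtained from that of $N[K]$ by adjoining $J\res\alpha$, and the values $2^{\alpha^{+n}}$ do not change.

Apply Lemma~\ref{lift} with $a=A\cap\alpha$. The embedding fixes each condition of $\JJ\res\bar\alpha$ and sends this forcing to $\JJ\res\alpha$. So it lifts to an embedding $\pi\colon H(\bar\alpha^{+n+1})\to H(\alpha^{+n+1})$ in $N[K][J]$. Let $n\ge1$, and put $\bar\gamma=\bar\alpha^{+(n-1)}$. The normal measure
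\[
\cU=\{X\subseteq P_{\bar\alpha}(\bar\gamma)\mid\pi''\bar\gamma\in\pi(X)\}
\]
belongs to $H(\bar\alpha^{+n+1})$. Then $\pi(\cU)$ witnesses that $\alpha$ is $\alpha^{+(n-1)}$-supercompact.

By Claims~\ref{exists} and~\ref{trace}(1), $u_\alpha\in S$ for unboundedly many $\alpha<\kappa$. For such $\alpha$, Lemma~\ref{lift} applies to every $n$, with $\theta$ the least point of $C$ above $\rho_n$. This gives the first sentence of (2).

The lemma also applies to $\alpha=\kappa$ and $n=2$. So $\kappa$ is $2^\kappa$-supercompact in $N[K][J]$, and hence Woodin. Therefore $W$ has a proper class of strong cardinals.

(3) Work in $W$. Let $\alpha$ be an uncountable limit cardinal. Then $\alpha$ is a limit point of $C$ and $\alpha^+=\lambda_\alpha$. If $\beta\in(\alpha,\lambda_\alpha)$ is regular in $V$, take a trace of $G_\alpha$ with top domain at least $\beta$. The ordinals $\sup(x_\gamma\cap\beta)$ form a nondecreasing cofinal sequence in $\beta$. So $\cf\beta=\cf\alpha$.

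Let $E\subseteq\lambda_\alpha$ be a club. Choose a limit point $\beta>\alpha$ of $E$ whose cofinality is uncountable and different from $\cf\alpha$. Then $\beta$ is singular in $V$. So $V$ has a club $c\subseteq\beta$ with $\otp c<\min c$, and all limit points of $c$ are singular in $V$. One of them lies in $E$ and has cofinality $\omega$. Since $V_\kappa\subseteq\HOD^W$, stationarily many points of $S^{\lambda_\alpha}_\omega$ are singular in $\HOD$. By Fact~\ref{osm}, $\lambda_\alpha$ is not $\omega$-strongly measurable in $\HOD$.
\end{proof}

\end{document}
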